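\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\medskip}

\newcommand{\FVS}{\textsc{FVS}\xspace}
\newcommand{\WFVS}{\textsc{WFVS}\xspace}
\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bu}{{\bullet}}
\newcommand{\word}[1]{\langle #1\rangle}
\newcommand{\sO}{\mathsf{O}}
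\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\fvs}{\operatorname{fvs}}

\title{An Almost Complete Dichotomy for Feedback Vertex Set\\ in $H$-Free Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Feedback Vertex Set} is \NP-hard in tournaments. Spirkl and Xing asked for which tournaments $H$ it stays \NP-hard, and for which it becomes tractable, when $H$ is excluded as a subtournament. Apart from the transitive case, algorithms were known only for a few small tournaments $H$.

We place every tournament $H$ in one of the following cases:
\begin{enumerate}[(1)]
\item the weighted problem has a polynomial-time algorithm,
\item the weighted problem has a quasipolynomial-time algorithm,
\item the only nontrivial strong component of $H$ is the five-vertex tournament $\Delta(1,1,C_3)$,
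\item the unweighted problem is \NP-hard.
\end{enumerate}
We do not determine the complexity in case (3), but all its weighted problems are polynomially equivalent. Outside this one exception, our classification identifies exactly the \NP-hard cases, unless every problem in \NP has a quasipolynomial-time algorithm.
\end{abstract}

\section{Introduction}

A \emph{tournament} is an orientation of a complete graph. The \textsc{Feedback Vertex Set} (\FVS) problem asks for a smallest set of vertices that meets all directed cycles. In its weighted version (\WFVS), vertices carry positive rational weights and the total weight is minimized. In a tournament, the complement of a feedback vertex set induces a transitive subtournament. Thus \FVS plays the same role for tournaments as \textsc{Max Independent Set} does for graphs. It is \NP-hard in tournaments~\cite{Speck}, and has been studied extensively in parameterized and approximation algorithms, see e.g.~\cite{KL,LMMPPS}.

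For independent sets, the effect of excluding one induced subgraph $H$ is by now well understood. Alekseev~\cite{Alekseev} proved \NP-hardness whenever some component of $H$ is neither a path nor a subdivided claw. In all remaining cases there is a quasipolynomial-time algorithm~\cite{GL,PPR,GLMPPR}, so these cases are not \NP-hard unless all of \NP can be solved in quasipolynomial time. Bieli\'nski, Piecyk, and Rz\k{a}\.zewski~\cite{BPR} gave an almost complete classification of the same kind for ordered graphs.

Spirkl and Xing~\cite{SX} raised the corresponding question for tournaments. Call a tournament \emph{$H$-free} if it has no subtournament isomorphic to $H$. For which $H$ is \WFVS polynomial-time solvable in $H$-free tournaments, and for which $H$ is \FVS \NP-complete there? The question is trivial if $H$ is transitive. They gave polynomial-time algorithms for all $H$ with at most four vertices, and for two five-vertex tournaments, $U_5$ and $W_5$. The last two algorithms rely on structure theorems specific to these tournaments. They also proved hardness whenever some subtournament of $H$ has minimum in-degree or minimum out-degree at least two, and showed that there are further hard cases. Another source of hardness is a result of Davot, Isenmann, Roy, and Thiebaut~\cite{DIRT}: \FVS is \NP-hard in \emph{matching tournaments}, those with a vertex ordering in which the backward arcs form a matching. Hence the problem is hard if $H$ is not a matching tournament; the minimal such $H$ are described in~\cite{RSVX}. This leaves the matching tournaments $H$, of which there are exponentially many, to be classified.

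We describe matching tournaments by words. Take a word in which each letter occurs twice and the symbol $\bu$ occurs any number of times. The tournament $\word{w}$ has the positions of the word $w$ as vertices. All arcs go from left to right, except that the arc between two equal letters goes from right to left. For instance, $\word{a\bu a}$ is the cyclic triangle $C_3$. Writing $\bu^k$ for $k$ copies of $\bu$, let
\[
\sO_k=\word{\bu^k\, a\,\bu^k\, a\,\bu^k},\qquad
\sY_k=\word{\bu^k\, a\bu a\,\bu^k\, b\bu b\,\bu^k},\qquad
\sX_k=\word{\bu^k\, a\,\bu^k\, b\,\bu^k\, a\,\bu^k\, b\,\bu^k},\qquad
\sL=\word{ab\bu ba}.
\]
So $\sO_k$ has one backward arc, $\sY_k$ has two cyclic triangles as its nontrivial strong components, and $\sX_k$ has two backward arcs that cross. The tournament $\sL$, also written $\Delta(1,1,C_3)$, arises from $C_3$ by substituting $C_3$ for one vertex. Our main result is the following.

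\begin{theorem}\label{thm:main}
Let $H$ be a tournament. In $n$-vertex $H$-free tournaments, \WFVS can be solved in
\begin{enumerate}[(1)]
\item polynomial time, if $H$ is a subtournament of some $\sO_k$,
\item time $n^{\Oh(\log^2 n)}$, if $H$ is a subtournament of some $\sY_k$,
\item time $n^{\Oh(\log^3 n)}$, if $H$ is a subtournament of some $\sX_k$.
\end{enumerate}
For every other $H$, the unweighted problem \FVS is \NP-hard in $H$-free tournaments, except possibly when $H$ has exactly one nontrivial strong component and this component is $\sL$.
\end{theorem}

Let us comment on the statement. The exceptional tournaments $H$ amount to a single open problem: by Lemma~\ref{lem:trim}, for each of them \WFVS in $H$-free tournaments is polynomially equivalent to \WFVS in $\sL$-free tournaments. The latter are known as \emph{light} tournaments~\cite{KN}. For all other $H$, Theorem~\ref{thm:main} answers the \NP-hardness part of the question of Spirkl and Xing, assuming that \NP does not have quasipolynomial-time algorithms. We do not decide whether cases (2) and (3) are polynomial. Both $U_5=\word{ab\bu ab}$ and $W_5=\word{aba\bu b}$ fall into case (3), and for these two the algorithms of~\cite{SX} are faster than ours.

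For strongly connected $H$ the classification is particularly simple.

\begin{corollary}
Let $H\neq\sL$ be a strongly connected tournament. If $H$ has an ordering with at most one backward arc, or with exactly two backward arcs and these cross, then \WFVS can be solved in quasipolynomial time in $H$-free tournaments. Otherwise \FVS is \NP-hard in $H$-free tournaments.
\end{corollary}

\paragraph{Technical overview.}
The backward arcs of an ordering form an ordered graph, but results on ordered graphs do not transfer directly. An algorithm is not given the ordering of the solution, and a solution may contain both ends of an arc that points backward in some other ordering. A hardness proof, in turn, has to exclude all orderings of $H$ at once.

Our quasipolynomial-time algorithms recover just enough of the ordering of the solution. We guess $k$ consecutive vertices of the solution, called a \emph{wall}, which splits the remaining candidates into a left and a right \emph{cell}. A suitable wall halves any given cell. An arc pointing backward between two cells is a \emph{conflict}: the solution cannot contain both its ends. The walls also supply the symbols $\bu$ of the forbidden tournament. As a result, certain pairs of small structures must be joined by a conflict. We then branch on a vertex that is in conflict with a constant fraction of these structures, as in~\cite{GL,PPR,BPR}.

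For $\sY_k$ the structures are cyclic triangles on opposite sides of a wall. Following the workspace-halving scheme of~\cite[Section~3.3]{BPR}, we reach a bipartite independent set problem after $\Oh(\log n)$ walls. For $\sX_k$ the structures are crossing conflicts. Crossing edges of ordered graphs are handled in~\cite[Section~3.4]{BPR} by refining chains of segments. We instead grow two families of cells with no conflict between them. After $\Oh(\log n)$ walls, one family becomes a homogeneous set of balanced size, and we recurse.

On the negative side, we give five reductions from \VC, which together exclude nine tournaments on six to nine vertices. Four of them subdivide the input graph and order it so that the cyclic triangles are easy to control. A short structural argument then shows that a matching tournament avoiding all nine, and their converses, is either covered by an algorithm or exceptional.

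\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algos} proves statements (1)--(3) of Theorem~\ref{thm:main}, and Section~\ref{sec:hardness} proves the hardness part. Open problems are collected in Section~\ref{sec:outro}.

\section{Preliminaries}\label{sec:prelim}

Logarithms have base two. Running times omit a factor polynomial in the encoding length of the weights.

\paragraph{Tournaments.}
We write $u\to v$ for an arc. For disjoint sets, $X\Rightarrow Y$ means that $x\to y$ for all $x\in X$ and $y\in Y$; we then say that $X$ \emph{dominates} $Y$. A vertex set is \emph{transitive} if it contains no cyclic triangle, or equivalently no directed cycle. Solving \WFVS amounts to finding a transitive set of maximum weight. We denote the minimum size of a feedback vertex set of $T$ by $\fvs(T)$.

A set $U$ is \emph{homogeneous} if each vertex outside $U$ dominates $U$ or is dominated by it. A strong component is \emph{nontrivial} if it has more than one vertex. The \emph{converse} of a tournament is obtained by reversing all arcs. Thus the converse of $\word{w}$ is given by reading $w$ backward. Taking converses preserves feedback vertex sets, so excluding $H$ and excluding its converse lead to equivalent problems.

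\paragraph{Ordered graphs.}
An \emph{ordered graph} is a graph with a linear order $\prec$ on its vertices. A \emph{left} (resp., \emph{right}) neighbor of $v$ is a neighbor preceding (resp., following) $v$. An edge \emph{spans} the vertices strictly between its ends. For $a\prec b\prec c\prec d$, edges $ac$ and $bd$ \emph{cross}, while edges $ad$ and $bc$ are \emph{nested}.

For an ordered graph $G$, let $T(G)$ be the tournament on $V(G)$ in which, for $u\prec v$, we have $v\to u$ if $uv\in E(G)$ and $u\to v$ otherwise. We call $G$ a \emph{backedge graph} of $T(G)$. The words \emph{edge}, \emph{adjacent} and \emph{neighbor} always refer to undirected graphs. The next observation is immediate from the definition.

\begin{observation}\label{obs:tri}
Let $x\prec y\prec z$ be vertices of an ordered graph $G$, and let $\Delta=\{x,y,z\}$.
\begin{enumerate}[(a)]
\item $\Delta$ is a cyclic triangle of $T(G)$ if and only if its only edge is $xz$ (\emph{type I}), or its only edges are $xy$ and $yz$ (\emph{type II}).
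\item For $v,u\notin\Delta$, we have $v\Rightarrow\Delta$ if and only if $v$ is adjacent to exactly those vertices of $\Delta$ that precede $v$. We have $\Delta\Rightarrow u$ if and only if $u$ is adjacent to exactly those vertices of $\Delta$ that follow $u$.
\item Suppose that $G$ is triangle-free and $v\Rightarrow\Delta\Rightarrow u$. If $\Delta$ is of type I, then $v\prec z$ and $x\prec u$. If $\Delta$ is of type II, then $v\prec y\prec u$.
\end{enumerate}
\end{observation}

\paragraph{Trivial strong components.}
The following is a tournament version of~\cite[Lemma~2.1]{BPR}.

\begin{lemma}\label{lem:trim}
Let $H^*$ consist of a copy of $H$ and transitive $k$-element sets $P,Q$ with $P\Rightarrow V(H)\Rightarrow Q$ and $P\Rightarrow Q$. Then \WFVS in an $n$-vertex $H^*$-free tournament $T$ reduces in polynomial time to $\Oh(n^{2k})$ instances on $H$-free subtournaments of $T$.
\end{lemma}
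\begin{proof}
Transitive sets with fewer than $2k$ vertices are examined directly. For larger ones, try all choices of the set $P$ of the first $k$ vertices and the set $Q$ of the last $k$ vertices. The other vertices of the solution lie in $Z=\{z: P\Rightarrow z\Rightarrow Q\}$. The tournament $T[Z]$ is $H$-free, and every transitive subset of $Z$ stays transitive after adding $P\cup Q$.
\end{proof}

\section{Algorithms}\label{sec:algos}

By Lemma~\ref{lem:trim}, we may drop the initial and final $\bu^k$ from $\sO_k$, $\sY_k$ and $\sX_k$. We may also increase $k$, so throughout this section $k\geq 2$ is a fixed integer. The input is an $n$-vertex weighted tournament $T$.

\subsection[Polynomial-time cases]{Polynomial-time cases: excluding $\word{a\,\bu^k a}$}

As for ordered graphs with one forbidden edge~\cite[Section~3.1]{BPR}, it is enough to remember the last few vertices of the solution.

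\begin{theorem}
\WFVS can be solved in polynomial time in $\word{a\,\bu^k a}$-free tournaments.
\end{theorem}
\begin{proof}
Call a sequence of vertices $s_1,\ldots,s_m$ \emph{good} if $s_i\to s_j$ whenever $1\leq j-i\leq k+1$. We claim that in a good sequence $s_i\to s_j$ for all $i<j$. Otherwise take a violating pair with $j-i$ minimum, so $j-i\geq k+2$. By minimality $s_i\to s_{j-1}\to s_j$. Hence $s_i\neq s_j$, and so $s_j\to s_i$. But then $s_i,s_{i+1},\ldots,s_{i+k},s_j$ induce $\word{a\,\bu^k a}$.

Consider the digraph whose nodes are the good sequences of length $k+1$, with an arc from $(s_1,\ldots,s_{k+1})$ to $(s_2,\ldots,s_{k+2})$ whenever $s_1\to s_{k+2}$. Its walks correspond to good sequences of length at least $k+1$. By the claim, this digraph is acyclic and its paths correspond to the transitive sets of size at least $k+1$. A heaviest such set is found by a longest-path computation, and smaller sets are enumerated.
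\end{proof}

\subsection{Frames and branching}

Let $\cF=(W_0,K_1,W_1,\ldots,K_r,W_r)$ be a sequence of pairwise disjoint, possibly empty subsets of $V(T)$. We call the sets $W_i$ \emph{cells} and the sets $K_i$ \emph{walls}. A \emph{conflict} is an arc from a set of $\cF$ to an earlier set of $\cF$. The \emph{conflict graph} is the undirected graph on $\bigcup\cF$ formed by the conflicts. We say that $\cF$ is a \emph{frame} if
\begin{enumerate}[(F1)]
\item every wall is a transitive set of at most $k$ vertices, and no conflict has an end in a wall, and
\item between any two nonempty cells there is a wall with exactly $k$ vertices.
\end{enumerate}
A transitive set \emph{fits} $\cF$ if it is an independent set of the conflict graph. Every transitive set fits the \emph{trivial} frame $(V(T))$. Note that deleting vertices from the cells of a frame gives a frame.

We use two operations. The first one \emph{splits} a cell.

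\begin{lemma}\label{lem:split}
Given a frame $\cF$ and its cell $W$, in polynomial time we can list frames such that every transitive set fitting $\cF$ fits one of them. Each listed frame arises from $\cF$ by deleting some vertices from the other cells and replacing $W$ with $W',K,W''\subseteq W$, where
\begin{itemize}
\item $|W'|,|W''|\leq |W|/2$, and
\item $|K|=k$ or $W'=W''=\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
We list one frame for every transitive set $K\subseteq W$ with $|K|\leq k$. If $|K|<k$, let $W'=W''=\emptyset$. If $|K|=k$, put
\[
L=\{w\in W: w\Rightarrow K\},\qquad R=\{w\in W:K\Rightarrow w\}.
\]
Let $W'=L$ if $|L|\leq |W|/2$, and $W'=\emptyset$ otherwise. Define $W''$ from $R$ in the same way. Finally, delete from the other cells every vertex that is in conflict with a vertex of $K$. Conditions (F1) and (F2) are preserved.

Let $S$ be a transitive set fitting $\cF$, and let $s_1,\ldots,s_m$ be the vertices of $S\cap W$ in their transitive order. If $m<k$, take $K=S\cap W$. Otherwise, let $i$ be the largest index such that $s_i$ has at most $|W|/2$ in-neighbors in $W$, with $i=0$ if there is none. Let $K$ consist of $k$ consecutive vertices of $s_1,\ldots,s_m$, including those of $s_i,s_{i+1}$ that exist. Then $S\cap W\subseteq L\cup K\cup R$.

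If $i\geq1$, then $|L|\leq|W|/2$, and if $i=0$, then $S\cap L=\emptyset$. If $i<m$, then $s_{i+1}$ has fewer than $|W|/2$ out-neighbors in $W$, so $|R|\leq|W|/2$. If $i=m$, then $S\cap R=\emptyset$. Thus always $S\cap W\subseteq W'\cup K\cup W''$.

Since $K\subseteq S$, no vertex of $S$ is deleted from another cell. The only new conflicts are arcs from $W''$ to $W'$. Such an arc forms a cyclic triangle with each vertex of $K$, so it is not contained in $S$. Hence $S$ fits the frame listed for $K$.
\end{proof}

The second operation is the branching of~\cite{GL,PPR,BPR}, in the form we need.

\begin{lemma}\label{lem:branch}
Let $\cF$ be a frame, and let $\cA,\cB$ be families of vertex sets of size at most three. Suppose that every $A\in\cA$ is joined to every $B\in\cB$ by a conflict. In time $n^{\Oh(\log n)}$ we can list frames, obtained from $\cF$ by deleting vertices from cells, such that
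\begin{itemize}
\item in each of them, no member of $\cA$ survives or no member of $\cB$ survives, and
\item every transitive set fitting $\cF$ fits one of them.
\end{itemize}
Here a set \emph{survives} if none of its vertices is deleted.
\end{lemma}
\begin{proof}
If one of the two families has no surviving member, output the current frame. Otherwise pick a surviving $B\in\cB$. Some $w\in B$ has a conflict with at least a third of the surviving members of $\cA$. Branch into two cases: delete $w$, or delete all neighbors of $w$ in the conflict graph. An independent set of the conflict graph survives in at least one branch. By (F1), no vertex of a wall is deleted.

Each branch deletes a vertex, so the recursion has depth at most $n$. Since $|\cA|=\Oh(n^3)$, the second branch is taken $\Oh(\log n)$ times on any root-to-leaf path. So there are $n^{\Oh(\log n)}$ leaves.
\end{proof}

\subsection[Excluding two triangles]{Excluding $\word{a\bu a\,\bu^k\, b\bu b}$}

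\begin{theorem}
\WFVS can be solved in time $n^{\Oh(\log^2 n)}$ in $\word{a\bu a\,\bu^k\, b\bu b}$-free tournaments.
\end{theorem}
\begin{proof}
We maintain a list of frames such that every transitive set fits one of them. Each frame has one \emph{active} cell. The union of all sets before the active cell is transitive, and so is the union of all sets after it. We start with the trivial frame.

Consider a frame whose active cell $W$ is nonempty, and split $W$ using Lemma~\ref{lem:split}. In a resulting frame, let $L$ be the union of the sets before the new wall $K$, and let $R$ be the union of the sets after $K$. By (F1) we have $L\Rightarrow K\Rightarrow R$. If $|K|<k$, then $W'=W''=\emptyset$, and we make $W''$ active.

Suppose that $|K|=k$. Let $\cA$ and $\cB$ be the families of cyclic triangles in $L$ and in $R$, respectively. If $A\in\cA$ dominated $B\in\cB$, then $A\cup K\cup B$ would induce the forbidden tournament. So there is an arc from $B$ to $A$, which is a conflict. Apply Lemma~\ref{lem:branch}. In each frame it returns, $L$ or $R$ has become transitive. In the former case $L\cup K$ is transitive, and we make $W''$ active. In the latter case we make $W'$ active.

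Each round halves the active cell and multiplies the number of frames by $n^{\Oh(\log n)}$. Thus we arrive at $n^{\Oh(\log^2 n)}$ frames whose active cells are empty. In such a frame, let $L$ and $R$ be the transitive unions before and after the active cell. Let $\Gamma$ be the bipartite graph formed by the arcs from $R$ to $L$. Every set fitting the frame is independent in $\Gamma$, and every independent set of $\Gamma$ is transitive in $T$. We find a maximum-weight independent set of $\Gamma$ in polynomial time by a minimum cut computation, and return the best set over all frames.
\end{proof}

\subsection[Excluding two crossing arcs]{Excluding $\word{a\,\bu^k b\,\bu^k a\,\bu^k b}$}

The main step is to enclose every transitive set in a subtournament that has a balanced homogeneous set.

\begin{lemma}\label{lem:homog}
Let $T$ be $\word{a\,\bu^k b\,\bu^k a\,\bu^k b}$-free. In time $n^{\Oh(\log^2 n)}$ we can list pairs $(U,V)$ of disjoint vertex sets such that
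\begin{itemize}
\item $U$ is homogeneous in $T[U\cup V]$, and $|U|,|V|\leq 3n/4+3k$, and
\item every transitive set of $T$ is contained in $U\cup V$ for some listed pair.
\end{itemize}
\end{lemma}
\begin{proof}
We view the cells of a frame cyclically, with the first cell following the last one. Two conflicts \emph{alternate} if their ends lie in four different cells and alternate in this cyclic order.

\begin{claim}\label{clm:alt}
Any two alternating conflicts are joined by a conflict.
\end{claim}
\begin{claimproof}
The ends alternate in the linear order of the cells as well. So we can name them $a,b,a',b'$ in this order, with conflicts $a'\to a$ and $b'\to b$. By (F2), there are walls $K,K',K''$ of size $k$ separating consecutive ones among the four cells. If there were no other conflict among $a,b,a',b'$, then by (F1) the sequence $a,K,b,K',a',K'',b'$ would induce the forbidden tournament.
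\end{claimproof}

A \emph{coloring} of a frame colors its cells red, blue and grey so that
\begin{enumerate}[(C1)]
\item there is no conflict between a red cell and a blue cell, and
\item in the cyclic order we see one or more red cells, at most one grey cell, one or more blue cells, and at most one grey cell.
\end{enumerate}
We maintain a list of colored frames such that every transitive set fits one of them.

\paragraph{Initialization.}
Split the trivial frame, and then split both of its new cells. Each resulting frame has three walls and four cells $W_0,\ldots,W_3$, each of size at most $n/4$. By Claim~\ref{clm:alt}, we may apply Lemma~\ref{lem:branch} to the conflicts between $W_0$ and $W_2$ and the conflicts between $W_1$ and $W_3$. Afterwards, one of these two pairs of cells has no conflict. Color one cell of this pair red and the other blue, and color the remaining two cells grey.

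\paragraph{Shrinking a grey cell.}
An empty grey cell is recolored red. If a grey cell is nonempty, split it. Name the two new cells $W_r$ and $W_b$, so that in one of the two cyclic directions we see the red cells, $W_r$, $W_b$, and the blue cells, in this order. Let $\cA$ be the family of conflicts between $W_b$ and red cells. Let $\cB$ be the family of conflicts between $W_r$ and blue cells. Every member of $\cA$ alternates with every member of $\cB$, so Lemma~\ref{lem:branch} applies.

In a frame where no member of $\cA$ survives, color $W_b$ blue and $W_r$ grey. In any other returned frame no member of $\cB$ survives, and we color $W_r$ red and $W_b$ grey. Conditions (C1) and (C2) still hold, and the size of the grey cell has been at least halved.

\paragraph{The output.}
After $\Oh(\log n)$ such steps no grey cell remains, so we end with $n^{\Oh(\log^2 n)}$ frames. Consider one of them. By (C2), the cells whose color differs from that of the first cell are consecutive in the linear order. Let $U$ be the union of these cells and of the walls between them. Let $V$ be the union of all other sets of the frame. By (C1) and (F1), there is no conflict between $U$ and $V$. Thus each vertex of $V$ dominates $U$ or is dominated by it, according to the side on which it lies.

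The two cells colored red and blue during initialization are never split or recolored. So each of $U,V$ avoids one of $W_0,\ldots,W_3$. It is therefore contained in the union of the other three initial cells and the three initial walls, which gives the size bound.
\end{proof}

\begin{theorem}
\WFVS can be solved in time $n^{\Oh(\log^3 n)}$ in $\word{a\,\bu^k b\,\bu^k a\,\bu^k b}$-free tournaments.
\end{theorem}
\begin{proof}
If $n<20(3k+1)$, use brute force. Otherwise apply Lemma~\ref{lem:homog}, solve the problem in $T[U\cup V]$ for each listed pair, and return the best transitive set found.

If $U=\emptyset$, we recurse on $T[V]$. Otherwise we contract the homogeneous set in the usual way (see e.g.~\cite{SX}). Fix $u\in U$. A set $S\subseteq U\cup V$ meeting $U$ is transitive if and only if both $S\cap U$ and $(S\cap V)\cup\{u\}$ are. So we first solve $T[U]$ recursively. Then we solve $T[V\cup\{u\}]$ recursively, with the weight of $u$ replaced by the optimum of $T[U]$.

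Both calls are on subtournaments of $T$ with at most $3n/4+3k+1\leq 4n/5$ vertices. The recursion has depth $\Oh(\log n)$, and each call makes $n^{\Oh(\log^2 n)}$ further calls.
\end{proof}

\section{Hardness}\label{sec:hardness}

We prove hardness for the following nine forbidden tournaments:
\begin{align*}
H_1&=\word{abcabc}, & H_2&=\word{a\bu a\, b\bu b\, c\bu c}, & H_3&=\word{a\bu a\, b\bu\bu b},\\
H_4&=\word{a\bu bacbc}, & H_5&=\word{ab\bu acbc}, & H_6&=\word{aba\bu cbc},\\
H_7&=\word{ab\bu\bu ba}, & H_8&=\word{abcbac}, & H_9&=\word{a\bu b\bu ba}.
\end{align*}
Section~\ref{sec:summary} shows that this list suffices.

All reductions are from \VC. The input graph $G$ has $m$ edges and, without loss of generality, no isolated vertices. We write $\vc(G)$ for the minimum size of a vertex cover. An \emph{odd subdivision} of $G$ replaces every edge by a path with an odd number of edges. As observed by Poljak~\cite{Poljak}, replacing an edge by a path with $2t+1$ edges increases $\vc(G)$ by exactly $t$. To pass to tournaments we use the idea of Speckenmeyer's reduction~\cite{Speck}, see also~\cite{SX}.

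\begin{lemma}\label{lem:filler}
Let $G'$ be an ordered graph in which every edge $e$ spans an isolated vertex $f_e$, and the vertices $f_e$ are distinct. Then $\fvs(T(G'))=\vc(G')$.
\end{lemma}
\begin{proof}
Deleting a vertex cover leaves no backward arc, so $\fvs(T(G'))\leq\vc(G')$. Conversely, each $e\cup\{f_e\}$ is a cyclic triangle, so a feedback vertex set meets it. Replacing each $f_e$ in this set by an end of $e$ gives a vertex cover that is no larger.
\end{proof}

A \emph{filler block} is a set of consecutive isolated vertices, as many as there are edges in the constructed graph. All edges that span filler blocks can be given distinct vertices $f_e$.

\subsection{Matching tournaments}

We combine the vertex gadget of Davot et al.~\cite{DIRT} with the following result.

\begin{theorem}[Bieli\'nski, Piecyk, Rz\k{a}\.zewski~{\cite[Section~4.3]{BPR}}]\label{thm:bpr}
\textsc{Max Independent Set}, and hence \VC, is \NP-hard in ordered graphs that have no three pairwise crossing edges.
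\end{theorem}

\begin{theorem}\label{thm:matching}
\FVS is \NP-hard in $H_1$-free matching tournaments.
\end{theorem}
\begin{proof}
Let $G$ be as in Theorem~\ref{thm:bpr}. Replace each vertex $v$ by a block of consecutive vertices: first $\ell_v$, then a \emph{port} $(v,e)$ for every edge $e$ incident with $v$, and finally $r_v$. The ports of edges going left come first, by increasing distance to the other end. They are followed by the ports of edges going right, by decreasing distance. Add the edge $\ell_vr_v$ for every $v$, and the edge $(u,e)(v,e)$ for every $e=uv\in E(G)$. Put a filler block between any two consecutive blocks. The resulting ordered graph $G'$ has maximum degree one. Let $T=T(G')$.

\begin{claim}
$\fvs(T)=m+\vc(G)$.
\end{claim}
\begin{claimproof}
Let $C$ be a vertex cover of $G$. Delete $\ell_v$ for each $v\in C$. For each edge of $G$ delete one of its two ports, choosing the port at the end outside $C$ if there is such an end. The remaining edges are the $\ell_vr_v$ with $v\notin C$, and they span no remaining vertex. By Observation~\ref{obs:tri}(a), no cyclic triangle is left.

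Conversely, let $F$ be a feedback vertex set. It meets all triangles $\{\ell_v,(v,e),r_v\}$ and all triangles $\{(u,e),f_e,(v,e)\}$, where the $f_e$ are distinct filler vertices. After replacing each $f_e\in F$ by a port of $e$, we may assume that $F$ contains a port of every edge and still meets these triangles. Let $C$ be the set of those $v$ for which $F$ contains $\ell_v$ or $r_v$. Then $F$ contains both ports of every edge of $G-C$. So $|F|\geq |C|+m+|E(G-C)|\geq m+\vc(G)$.
\end{claimproof}

\begin{claim}
$T$ is $H_1$-free.
\end{claim}
\begin{claimproof}
By the order of the ports, edges leaving the same block do not cross, and $\ell_vr_v$ crosses only edges leaving the block of $v$. So three pairwise crossing edges of $G'$ would give three such edges in $G$, and there are none.

The cyclic triangles of $H_1$, with vertices numbered from left to right, are $124$, $134$, $235$, $245$, $346$ and $356$. Each arc lies in at most two of them. A copy of $H_1$ in $T$ has a backedge graph of maximum degree one. In this graph every cyclic triangle is of type I, and an edge spanning $s$ vertices of the copy lies in exactly $s$ of its cyclic triangles. To obtain six triangles we need three edges, each spanning exactly two of the six vertices. These edges cross pairwise, a contradiction.
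\end{claimproof}

The two claims prove the theorem.
\end{proof}

\subsection{Subdivision in three blocks}

\begin{theorem}\label{thm:three}
\FVS is \NP-hard in $H_2$-free tournaments.
\end{theorem}
\begin{proof}
Replace each edge $e=uv$ of $G$ by a path $u,a_e,c_e,v$. Let $A$ be the set of all $a_e$, let $B=V(G)$, and let $C$ be the set of all $c_e$. Order the vertices so that $A\prec B\prec C$, and so that for each vertex of $B$ its neighbors in $A$ are consecutive and its neighbors in $C$ are consecutive. Put filler blocks between $A$ and $B$ and between $B$ and $C$. Call the result $G'$. By Lemma~\ref{lem:filler}, $\fvs(T(G'))=\vc(G)+m$.

Let $Y$ be a cyclic triangle that meets $A$. Its first vertex is some $a_e$, with neighbors $u\in B$ and $c_e$. We claim that the vertices dominating $Y$ form a transitive set. Such a vertex either precedes $a_e$ or is one of $u,c_e$. It cannot be $c_e$, since then the in-neighbor of $a_e$ in $Y$ would be $u$, whereas $u\to c_e$. Among the vertices preceding $a_e$, the neighbors of $u$ form a suffix. Inserting $u$ just before this suffix gives a transitive order, which proves the claim.

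Symmetrically, if $Y$ meets $C$, then the vertices dominated by $Y$ form a transitive set. So the middle triangle of a copy of $H_2$ would avoid both $A$ and $C$. This is impossible, as $G'-(A\cup C)$ has no edges.
\end{proof}

\subsection{Subdivision with a row of triangles}

\begin{theorem}\label{thm:row}
\FVS is \NP-hard in tournaments that are $H_3$-free, $H_4$-free, $H_5$-free and $H_6$-free.
\end{theorem}
\begin{proof}
For each edge $e=uv$ of $G$, create a path $p_e,\ell_e,r_e,q_e$ and an isolated vertex $f_e$. Replace $e$ by two new paths with four edges each, one from $u$ to $p_e$ and one from $v$ to $q_e$. Thus $e$ becomes a path with eleven edges. Let $A$ be the set of middle vertices of the four-edge paths, and let $D$ be the set of their other internal vertices. Let $B$ consist of $V(G)$ and all $p_e,q_e$. Let $C$ be the union of the \emph{triples} $\{\ell_e,f_e,r_e\}$.

We order the vertices so that $A\prec B\prec C\prec D$, with a filler block between $B$ and $C$, and as follows.
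\begin{enumerate}[(O1)]
\item In $B$, each $q_e$ immediately follows $p_e$.
\item In $C$, the vertices $\ell_e\prec f_e\prec r_e$ are consecutive, and the triples appear in the order opposite to that of the pairs $\{p_e,q_e\}$.
\item Each vertex of $D$ has one neighbor in $A$ and one in $B$. We sort $D$ in decreasing order of the neighbors in $B$. In particular, the neighbors in $D$ of any vertex of $B$ are consecutive.
\item Each vertex of $A$ has two neighbors, both in $D$. We sort $A$ in decreasing order of the first neighbors.
\end{enumerate}
Let $T$ be the tournament with this backedge graph. By Lemma~\ref{lem:filler}, $\fvs(T)=\vc(G)+5m$.

Call the vertices of $A\cup B$ \emph{early} and those of $C\cup D$ \emph{late}. Every edge other than the $\ell_er_e$ joins an early vertex to a late one. Hence, if a cyclic triangle is not a triple, its first vertex is early, and the in-neighbor of this vertex in the triangle is a late neighbor of it.

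\begin{claim}\label{clm:dom}
Let $Y$ be a cyclic triangle that is not a triple, and let $y$ be its first vertex. Suppose that $v\Rightarrow Y$ and that $v$ does not precede $y$. Then $v$ is the first neighbor of $y$, we have $y\in A$ or $v\in C$, and all vertices preceding $y$ dominate $v$.
\end{claim}
\begin{claimproof}
Write $Y$ as $y\to y'\to z\to y$. Then $v$ and $z$ are neighbors of $y$, and $y'$ is not. As $v\to z$ and the graph is triangle-free, $v\prec z$.

If $y\in A$, then $v$ is the first of its two neighbors. The other neighbor of $v$ lies in $B$, so $v$ has no neighbor preceding $y$.

Let $y\in B$, and suppose that $v\in D$. Since $v\to y'$, either $y'$ follows $v$ or $y'$ is a neighbor of $v$. In the first case $y'\to z$ gives $v\prec y'\prec z$, so $y'$ is adjacent to $y$ by (O3), a contradiction. In the second case $y'\in A$, contradicting the choice of $y$. So $v$ is the unique neighbor of $y$ in $C$, and $y$ is the only early neighbor of $v$.
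\end{claimproof}

By Claim~\ref{clm:dom}, the vertices dominating such a triangle $Y$ form a transitive set. Therefore:
\begin{itemize}
\item[$(\star)$] a cyclic triangle dominated by another cyclic triangle is a triple.
\end{itemize}
In $H_3$ a cyclic triangle dominates two cyclic triangles that share two vertices. Triples are disjoint, so $T$ is $H_3$-free.

\begin{claim}\label{clm:one}
Let $X,Y$ be disjoint cyclic triangles with exactly one arc from $Y$ to $X$. Then $Y$ is not a triple.
\end{claim}
\begin{claimproof}
Suppose that $Y=\{\ell_e,f_e,r_e\}$, and let $b$ be the head of that arc. Then $b$ has exactly two out-neighbors in $Y$, so $b\in\{p_e,q_e\}$. The other two vertices of $X$ dominate $Y$, so they precede it. The triangle $X$ is not a triple. Its first vertex $x\preceq b$ thus has a late neighbor in $X$, which lies in a triple preceding $Y$. By (O2) we get $b\prec x$, a contradiction.
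\end{claimproof}

In both $H_4$ and $H_5$, let $Y$ be the triangle on the last three vertices. It is dominated by the triangle $a\bu a$, and it sends exactly one arc to the triangle $aba$. By $(\star)$ and Claim~\ref{clm:one}, $T$ is $H_4$-free and $H_5$-free.

Finally, suppose that $T$ contains $H_6$. Then there are cyclic triangles $X=\{a_1,a_2,b\}$ and $Y$, and a vertex $x$, such that $X\Rightarrow x\Rightarrow Y$ and $\{a_1,a_2\}\Rightarrow Y$, and exactly one arc goes from $Y$ to $b$. By Claim~\ref{clm:one}, $Y$ is not a triple. Let $y$ be its first vertex, and let $z$ be the in-neighbor of $y$ in $Y$.

By Claim~\ref{clm:dom}, a vertex that dominates $Y$ without preceding $y$ is dominated by every other vertex dominating $Y$. Since $a_1,a_2\to x$, both $a_1$ and $a_2$ precede $y$, say $a_1\prec a_2\prec y$. Thus $a_1\to a_2\to b\to a_1$, and $b$ is a late neighbor of $a_1$. By Claim~\ref{clm:dom} there are three cases for $x$.
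\begin{itemize}
\item \emph{$x$ precedes $y$.} Then $a_2\prec x$, and $b$ is adjacent to $x$ because $b\to x$. Having two early neighbors, $b$ lies in $D$, and $x\in B$. So $y\in B$, and $y$ is not adjacent to $b$. By (O3), all neighbors of $y$ precede $b$. Hence $y\to b$ and $z\to b$, a contradiction.
\item \emph{$y\in A$ and $x$ is its first neighbor.} By (O4), both neighbors of $a_1$ follow $x$. So $x\to b$, a contradiction.
\item \emph{$x$ is a neighbor of $y$ in $C$.} Since $b\to x$, the vertex $b$ lies in the triple of $x$ or in an earlier one. Since $a_1\prec y$, (O2) rules out an earlier triple. So $\{a_1,y\}=\{p_e,q_e\}$ for some $e$, and $a_1\prec a_2\prec y$ contradicts (O1).
\end{itemize}
Thus $T$ is $H_6$-free as well.
\end{proof}

\subsection{Planar layers}\label{sec:planar}

\begin{theorem}\label{thm:planar}
\FVS is \NP-hard in tournaments that are $H_7$-free and $H_8$-free.
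\end{theorem}
\begin{proof}
\VC is \NP-hard in planar graphs~\cite{GJS}, so let $G$ be planar. Compute a straight-line plane drawing on a polynomial grid~\cite{FPP}, and shear it so that the vertices have distinct heights. Draw a horizontal line through each vertex. In each strip between two consecutive lines add five more, and number the lines of the strip $0,\ldots,6$ from the bottom. Subdivide every edge wherever it crosses a line. Each edge of $G$ is now a path of even length.

For each edge of $G$, choose one strip that it crosses. Inside a thin neighborhood of the edge, replace its six-edge part in this strip by a zigzag path that visits the lines
\[
0,1,2,3,4,4,3,2,3,4,5,6.
\]
On each line, the vertices of the zigzag appear from left to right in the order visited. The zigzag has eleven edges, so we have obtained an odd subdivision $G^*$ of $G$. Let $\ell,r$ be the first two vertices of a zigzag on line $4$. Add a new vertex $f$ immediately to the right of $r$, and call $\{\ell,r,f\}$ a \emph{peak}.

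Order the vertices line by line from the bottom, and from left to right within a line. Put a filler block between any two consecutive lines. In every peak, replace the edge $\ell r$ by $\ell f$. Call the resulting ordered graph $G'$, and let $T=T(G')$.

Each peak is a cyclic triangle $\ell\to r\to f\to\ell$. If we reorder each peak as $r\prec f\prec\ell$, the backedge graph of $T$ becomes $G^*$ with additional isolated vertices. So Lemma~\ref{lem:filler} gives $\fvs(T)=\vc(G^*)$.

From now on we work with $G'$. Call the edges $\ell f$ \emph{short} and all other edges \emph{long}. A short edge spans exactly one vertex. The graph $G'$ has no cycle of length at most five, and it has the following properties.
\begin{enumerate}[(P1)]
\item No two long edges are nested.
\item The right neighbors joined to a vertex by long edges are consecutive, and so are such left neighbors.
\item In a peak, $f$ has no long edge, $\ell$ has no long edge to the right, and the unique left neighbor of $\ell$ has no other right neighbor.
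\end{enumerate}
Indeed, (P1) holds because the drawing is plane, and (P3) is clear. For (P2), a vertex with two neighbors on the same line is either the bottom of a zigzag, where the property is clear, or a vertex of $G$. In the latter case these neighbors lie on line $1$ or $5$ of a strip. Such a line meets each edge crossing the strip exactly once, so (P2) follows from planarity.

\begin{claim}\label{clm:peak}
If $\Delta$ is a cyclic triangle, $v\Rightarrow\Delta\Rightarrow u$ and $u\to v$, then $\Delta$ is a peak.
\end{claim}
\begin{claimproof}
Let $\Delta$ consist of $x\prec y\prec z$, and suppose that it is not a peak. We use Observation~\ref{obs:tri} throughout.

First let $\Delta$ be of type I, so $xz$ is long. Suppose that $x\prec v$. Then $v\prec z$ and $xv$ is an edge, which is long by (P3). By (P2), $y$ does not lie between $v$ and $z$. So $y\prec v$, and $yv$ is an edge. It is short by (P1). Then $v$ is the vertex $f$ of a peak and has the long edge $xv$, contrary to (P3). Hence $v\prec x$.

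Similarly, suppose that $u\prec z$. Then $x\prec u$ and $uz$ is an edge, which is long by (P3). By (P2) we get $u\prec y$, so $uy$ is an edge, which is short by (P1). Then $u$ is the vertex $\ell$ of a peak and has a long edge to the right, contrary to (P3). Hence $z\prec u$. As $u\to v$, the pair $vu$ is a long edge nested with $xz$, contradicting (P1).

Now let $\Delta$ be of type II. Then $v\prec y\prec u$, so $vu$ is an edge. The edge $xy$ is long, since $y$ has a right neighbor. By (P1) we have $x\prec v$, so $xv$ is an edge. Now $x$ has two right neighbors, so by (P3) $y$ is not the vertex $\ell$ of a peak, and $yz$ is long. By (P1) we have $u\prec z$, so $uz$ is an edge. Thus $x,y,z,u,v$ form a cycle of length five, a contradiction.
\end{claimproof}

In a copy of $H_7$, Claim~\ref{clm:peak} applies to both triangles $b\bu b$. They share two vertices, while peaks are disjoint. So $T$ is $H_7$-free.

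In a copy of $H_8$, the triangle $bcb$ would be a peak, and the last vertex would have exactly one out-neighbor in it. But a vertex following a peak has no neighbor in it, and hence no out-neighbor in it. A vertex preceding a peak has at most one neighbor in it, and hence at least two out-neighbors in it. So $T$ is $H_8$-free.
\end{proof}

\subsection{Rotating layers}\label{sec:rotate}

The last construction is close to a layout of the graph with a single queue~\cite{HR}. The queue discipline is violated in only one controlled way, which lets two paths pass each other.

\begin{theorem}\label{thm:rotate}
\FVS is \NP-hard in $H_9$-free tournaments.
\end{theorem}
\begin{proof}
We build an ordered graph $G'$ from left to right in layers, and put a filler block after each layer. We keep a list of \emph{loose} edges, whose left end exists and whose right end is still to be created. The first layer is $V(G)$. Each $v\in V(G)$ starts one loose edge for every incident edge of $G$, and these are listed in the order of their left ends. Given the current list $(g_1,\ldots,g_N)$, the next layer is of one of four kinds.
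\begin{description}
\item[Plain.] There are $N$ new vertices. The $i$-th one ends $g_i$ and starts the $i$-th edge of the new list.
\item[Fork at $j$.] As a plain layer, but with one more vertex immediately before the $j$-th one. It starts two loose edges. They are listed immediately before and immediately after the edge started by the $j$-th vertex.
\item[Join at $j$.] As a plain layer, but $g_j$ and $g_{j+1}$ are ended by a common vertex, which starts no edge.
\item[Turn.] There is one new vertex. It ends $g_1$ and starts an edge that is put at the end of the list.
\end{description}

A \emph{strand} is a path from a vertex of $G$ to a loose edge, including that edge. Initially every edge of $G$ has two strands of length one. A plain layer lengthens every strand by one. A turn lengthens only the first strand, by one.

A \emph{swap at $j$} consists of a fork at $j$, a plain layer, and a join at $j+2$. It connects the strand in position $j+1$, through the extra vertex of the fork, to the loose edge in position $j$. So the strands in positions $j$ and $j+1$ are exchanged. The strand passing through the extra vertex is lengthened by seven, and all others by three. In particular, a swap flips the parity of every strand.

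We begin with a plain layer. Next, for each edge of $G$ in turn, we move one of its strands to the front by swaps and make a turn. After this, the two strands of every edge have opposite parities. Finally, for each edge of $G$, we bring its two strands together by swaps, add a plain layer, and connect them by a join.

There are $\Oh(m^2)$ layers. Apart from isolated vertices, $G'$ is an odd subdivision of $G$, and it has no cycle of length at most five. Every edge joins two different layers, so $\fvs(T(G'))=\vc(G')$ by Lemma~\ref{lem:filler}.

Each non-isolated vertex of $G'$ is a \emph{source} (only right neighbors), a \emph{relay} (one left and one right neighbor), or a \emph{sink} (two left neighbors and no right neighbor). Moreover:
\begin{enumerate}[(R1)]
\item The two neighbors of a sink are consecutive, and both are relays.
\item The neighbors of a source of degree at least three are consecutive.
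\item If $ad$ and $bc$ are edges with $a\prec b\prec c\prec d$, then $a$ is a source and $b$ is a relay immediately following $a$.
\end{enumerate}
Here (R1) holds because every join directly follows a plain layer, and (R2) holds because the second layer is plain. For (R3), note that loose edges are ended in the order of the list. The list is sorted by left ends, except for the second edge of the extra vertex of a fork and the edge just before it.

Suppose that $T(G')$ contains $H_9$. Then there are a cyclic triangle $\Delta$, consisting of $x\prec y\prec z$, and vertices $v,p,u$ with
\[
\{v,p\}\Rightarrow\Delta\Rightarrow u,\qquad v\to p,\qquad u\to v.
\]

\begin{claim}
The vertex $v$ is a source, and $x$ is a relay immediately following $v$.
\end{claim}
\begin{claimproof}
We use Observation~\ref{obs:tri} throughout. First let $\Delta$ be of type I. Suppose that $u\prec z$. Then $z$ is a sink with neighbors $x\prec u$. By (R1) we have $u\prec y$, so $u$ has two right neighbors $y,z$. But $u$ is a relay by (R1). Hence $z\prec u$. Since $v\prec z$ and $u\to v$, the pair $vu$ is an edge.

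Suppose that $x\prec v$. Then $x$ has the right neighbors $v$ and $z$, so it is a source. By (R1), $v$ is not a sink, so $x$ is its only left neighbor. Thus $v\prec y$, and the neighbors of $x$ are not consecutive. By (R2), $v$ and $z$ are the only neighbors of $x$. So $p\to x$ implies $p\prec x$. Then $v\to p$ makes $p$ a second left neighbor of $v$, a contradiction. Hence $v\prec x$, and the claim follows from (R3) applied to $vu$ and $xz$.

Now let $\Delta$ be of type II. Then $v\prec y\prec u$, so $vu$ is an edge. Suppose that $x\prec v$, so that $xv$ is an edge. If $z\prec u$, then (R3) applied to $vu$ and $yz$ says that $v$ is a source, which it is not. If $u\prec z$, then $uz$ is an edge, and $x,y,z,u,v$ form a cycle of length five. Hence $v\prec x$, and the claim follows from (R3) applied to $vu$ and $xy$.
\end{claimproof}

The only right neighbor of the relay $x$ lies in $\Delta$. So $p\to x$ implies $p\prec x$, and hence $p\prec v$. Now $v\to p$ means that the source $v$ has a left neighbor, a contradiction.
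\end{proof}

\subsection{Summary: excluding a single subtournament}\label{sec:summary}

It remains to show that the tournaments not covered by these reductions are the ones named in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:structure}
Let $H$ be a matching tournament that contains none of $H_1,\ldots,H_9$ and none of their converses. Then $H$ is a subtournament of some $\sX_k$ or $\sY_k$, or its only nontrivial strong component is $\sL$.
\end{theorem}
\begin{proof}
Every nontrivial strong component contains a cyclic triangle. If it has at least four vertices, it also contains a directed four-cycle~\cite{Moon}, and hence the unique strongly connected four-vertex tournament $\word{b\bu\bu b}$. As $H$ is $H_2$-free, it has at most two nontrivial strong components. If it has two, both are cyclic triangles, since $H_3$ and its converse are excluded. Then $H$ is a subtournament of some $\sY_k$. If it has none, then $H$ is transitive and we are done.

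So let $H_0$ be the only nontrivial strong component. Among the backedge graphs of $H_0$ of maximum degree one, choose $M$ with the fewest edges. Every edge of $M$ spans a vertex, as otherwise exchanging its ends would remove the edge and change no other pair. Since $H_0$ is strongly connected,
\begin{itemize}
\item[$(\dagger)$] for every partition of $V(M)$ into a nonempty prefix and a nonempty suffix, some edge joins the two parts.
\end{itemize}

\begin{claim}
If $M$ has two nested edges, then $H_0=\sL$.
\end{claim}
\begin{claimproof}
Let $ad$ and $bc$ be edges with $a\prec b\prec c\prec d$. Let $x$ be a vertex spanned by $bc$, and let $W$ be the set of vertices spanned by $ad$. Since $M$ has maximum degree one, $\{b,x,c\}$ is a cyclic triangle and $a\Rightarrow W\Rightarrow d$.

Suppose that $W$ has a fourth vertex. Together with the triangle it induces $\word{\bu b\bu b}$, $\word{b\bu b\bu}$ or $\word{b\bu\bu b}$. Adding $a$ and $d$ gives $H_9$, its converse, or $H_7$. So in every nested pair the outer edge spans exactly three vertices. In particular, $a,b,x,c,d$ are consecutive.

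If $x$ had a neighbor, we would obtain $H_8$ or its converse. Thus no edge joins these five vertices to the rest of $M$. If $M$ had any further vertex, then by $(\dagger)$ some edge would span all five. This edge would be nested with $bc$ and span more than three vertices, which we have excluded. So $H_0=\word{ab\bu ba}$.
\end{claimproof}

Now assume that $M$ has no nested edges. List its edges as $e_1,\ldots,e_t$ by increasing left ends. Their right ends increase as well. By $(\dagger)$, the first vertex of $M$ lies in $e_1$, the last vertex lies in $e_t$, and each $e_i$ crosses $e_{i+1}$. If $t\leq2$, then $H$ is a subtournament of some $\sX_k$.

Let $t\geq3$. As $H_1$ is excluded, $e_1$ and $e_3$ do not cross. So the ends of $e_1,e_2,e_3$ form the word $abacbc$. A seventh vertex in one of the five gaps of this word would give, respectively, $H_4$, $H_5$, $H_6$, the converse of $H_5$, or the converse of $H_4$. Hence the six vertices are consecutive. There is no edge $e_4$, since it would start strictly between the ends of $e_3$. So $H_0=\word{abacbc}$. Listing its vertices in the order $3,1,5,2,6,4$ shows that $H_0$ is isomorphic to $\word{a\bu ba\bu b}$, contrary to the choice of $M$.
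\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (1)--(3) were proved in Section~\ref{sec:algos}. Let $H$ be a tournament that is not covered by them and is not exceptional. If $H$ is not a matching tournament, then all matching tournaments are $H$-free, and \FVS is \NP-hard by Theorem~\ref{thm:matching} (or by~\cite{DIRT}). Otherwise, by Theorem~\ref{thm:structure}, $H$ contains one of $H_1,\ldots,H_9$ or its converse. Hardness then follows from Theorems~\ref{thm:matching}, \ref{thm:three}, \ref{thm:row}, \ref{thm:planar} and~\ref{thm:rotate}.
\end{proof}

\section{Conclusion}\label{sec:outro}

The one case missing from Theorem~\ref{thm:main} is \FVS in light tournaments, those excluding $\sL=\Delta(1,1,C_3)$. Every one-vertex extension of $\sL$ that is strongly connected gives an \NP-hard problem, but our reductions do not reach $\sL$ itself. The reason is that two nested edges with no edge between them, together with an isolated vertex under the inner one, already induce $\sL$. Both the peaks of Section~\ref{sec:planar} and the forks of Section~\ref{sec:rotate} create this configuration. Is \FVS \NP-hard in light tournaments?

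A second question is whether \WFVS can be solved in polynomial time in $\sX_k$-free and in $\sY_k$-free tournaments. We do not know this even when the forbidden tournament consists of one cyclic triangle dominating another.

Finally, the same classification can be sought for other problems on tournaments. A natural candidate is deciding whether the vertex set can be partitioned into two transitive sets, see~\cite{KN}. There the answer must look different, because every matching tournament has such a partition.

\end{document}
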